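\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sim}{\mathcal S}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Linf}{\mathbf{L^\infty}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{From moving bottlenecks to fundamental diagrams:\\ multi-lane traffic with large fleets of autonomous vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
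We derive macroscopic models of mixed traffic from the multi-lane model of Goatin and Piccoli, letting the number of autonomous vehicles (AVs) diverge. Suppose that this number is of order $1/\tau$, where $\tau$ is the lane-changing time, and that the trajectories form a stationary ergodic family. We prove that, almost surely as $\tau\to0$, the total density converges weakly to the entropy solution of a scalar conservation law with a deterministic flux. The road may have any number of lanes, with different speed laws. The result covers the coupled ODE-PDE model when the initial densities lie below an equilibrium moving with the AVs. On two lanes we compute the flux from the distribution of the AV spacings. We exhibit roads whose capacity is strictly increased by any positive density of AVs, an effect that $o(1/\tau)$ vehicles cannot produce. Finally, for fixed $\tau$ and arbitrary data, we identify the mean-field limit of the coupled model.
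\end{abstract}

\section{Introduction}

Moving bottlenecks are a standard way to describe the action of autonomous vehicles on a traffic stream. The scalar model goes back to~\cite{LLG}. It was analysed in~\cite{DMG,GGLP}, and in~\cite{Sylla} for finitely many given trajectories. Goatin and Piccoli~\cite{GP} inserted such bottlenecks in the multi-lane model of~\cite{CC,HR}, and studied the limit of fast lane changing for identical lanes with at most one AV. Without AVs, a relaxation limit for heterogeneous lanes is proved in~\cite{ABBS}.

In all these works the number of AVs is fixed. In mixed traffic, however, AVs are present in a given proportion, and one wants to know which fundamental diagram results and whether it can be better than that of the uncontrolled road. Formulas for streams of slow vehicles have been proposed in transportation science~\cite{Laval,YuanLo}, but we know of no derivation of a macroscopic equation. Our aim is to provide one.

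We consider the system
\begin{equation}\label{eq:pde}
\del_t\rho_j+\del_xF_j(\rho_j)=\frac1\tau\,G_j(\brho),\qquad
G_j(\brho):=S_{j-1}(\rho_{j-1},\rho_j)-S_j(\rho_j,\rho_{j+1}),
\end{equation}
for $j=1,\ldots,M$, with $S_0=S_M=0$. The vector $\brho$ of lane densities takes values in $K:=\prod_j[0,R_j]$. The fluxes are $F_j(\rho)=\rho v_j(\rho)$, with $v_j\in\mathbf{C^2}([0,R_j])$, $v_j(0)=V_j$, $v_j(R_j)=0$ and $F_j''<0$. We set
\[
r:=\sum_j\rho_j,\qquad q:=\sum_jF_j(\rho_j),\qquad R:=\sum_jR_j,\qquad L:=\max_j\|F_j'\|_\infty .
\]
On the lane-changing terms $S_1,\ldots,S_{M-1}$ we always assume:
\begin{itemize}
\item[{\bf(S0)}] $S_j$ is $\Sim$-Lipschitz in each variable, non-decreasing in the first and non-increasing in the second, and $S_j(0,0)=S_j(R_j,R_{j+1})=0$;
\item[{\bf(S3)}] $S_j$ is strictly increasing in the first variable.
\end{itemize}
Hypothesis {\bf(S3)} is weaker than {\bf(S2)} of~\cite{GP}, and their {\bf(S1)} is not needed. Provided $V_1\le\ldots\le V_M$, both of our hypotheses hold for the law of~\cite{HR}, which is also the one simulated in~\cite{GP}:
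\begin{equation}\label{eq:HR}
S_j(a,b)=\big(v_{j+1}(b)-v_j(a)\big)^+a-\big(v_j(a)-v_{j+1}(b)\big)^+b .
\end{equation}
We call $\bb\in K$ an \emph{equilibrium} if $S_j(b_j,b_{j+1})=0$ for all $j$.

An AV on lane $j$, with position $y(t)$ and desired speed $u$, obeys
\begin{subequations}
\begin{align}
&F_j\big(\rho_j(t,y(t)\pm)\big)-\dot y(t)\,\rho_j(t,y(t)\pm)\le0,\label{eq:constraint}\\
&\dot y(t)=\min\big\{u,\,v_j(\rho_j(t,y(t)+))\big\}.\label{eq:ode}
\end{align}
\end{subequations}
It drives the lanes out of equilibrium over a length of order $\tau$. The critical number of AVs per unit length is therefore of order $1/\tau$. In this regime the lanes do not reach equilibrium as $\tau\to0$, and there is no uniform bound on the total variation.

We first show that \eqref{eq:pde}, \eqref{eq:constraint} is well posed for an infinite family of given trajectories. Our main result, Theorem~\ref{thm:main}, concerns families with a law $\PP$ that is stationary and ergodic in space-time. Almost surely, and for all initial data, the total density converges to the entropy solution of
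\begin{equation}\label{eq:limit}
\del_tr+\del_xf_\PP(r)=0 .
\end{equation}
Theorem~\ref{thm:coupled} transfers this to the model coupled with~\eqref{eq:ode}, for data below an equilibrium moving with the AVs.

The proof has two ingredients. The first is a comparison principle for the cumulative vehicle count, which holds in the limit although the count solves no closed equation for $\tau>0$. It plays the role of the macroscopic stability of particle systems~\cite{BM,BGRS,ABBS}, and we obtain it from a weighted Kato inequality. The second is the construction of $f_\PP$ from ordered pairs of stationary solutions. The idea of interpolating linearly over the densities that carry no stationary state is taken from~\cite{BGRS}. See also~\cite{ATY,KY} for scalar Hamilton--Jacobi equations in one-dimensional static media.

We then study $f_\PP$. On two identical lanes it is given by quadratures and depends on the penetration rate. On two different lanes, with the law~\eqref{eq:HR}, slow AVs in the slow lane can raise the capacity of the road, however small their density, whereas $o(1/\tau)$ AVs never can (Theorem~\ref{thm:capacity}). Lastly, Theorem~\ref{thm:dense} treats the coupled model with arbitrary data, when $\tau$ is fixed and the AVs become dense.

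One case is left open: the coupled model with $1/\tau$ AVs that run into slower traffic. Their spacings then change, so that the law $\PP$ itself becomes an unknown.

\section{Solutions for a given fleet: Kato inequality and compactness}

Let $Y$ be the set of pairs $(j,y)$, where $j$ is a lane and $y:\R\to\R$ is Lipschitz with $0\le\dot y\le V_j$. Under locally uniform convergence the sets $\{|y(0)|\le A\}$ are compact. A \emph{fleet} is a locally finite counting measure on $Y$, and its atoms are the trajectories. With the vague topology, fleets form a Polish space $\Omega$. A fleet is \emph{regular} if its trajectories are piecewise $\mathbf{C^1}$ and two trajectories on the same lane never meet.

By an entropy solution of $\del_t\rho+\del_xF(\rho)=s$ we mean a bounded weak solution such that, for every $k$ and with $\sgn0=0$,
\begin{equation}\label{eq:kruzhkov}
\del_t|\rho-k|+\del_x\big[\sgn(\rho-k)(F(\rho)-F(k))\big]\le\sgn(\rho-k)\,s .
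\end{equation}

\begin{definition}\label{def:sol}
Let $\omega\in\Omega$ and let $I$ be an open interval. A function $\brho\in\Linf(I\times\R;K)$ is an \emph{$\omega$-solution} if, for $j=1,\ldots,M$:
\begin{enumerate}
\item equation~\eqref{eq:pde} holds in distributions on $I\times\R$;
\item $\rho_j$ is an entropy solution of it outside the trajectories of lane $j$;
\item for every trajectory $y$ of lane $j$,
\begin{equation}\label{eq:weakc}
\del_t(\rho_j\one_{x>y(t)})+\del_x(F_j(\rho_j)\one_{x>y(t)})\le\tau^{-1}G_j(\brho)\one_{x>y(t)} .
\end{equation}
\end{enumerate}
It is \emph{entire} if $I=\R$. Otherwise we take $I=\,]0,+\infty[$ by default.
\end{definition}

When $\rho_j$ has strong traces $\rho_\pm$ along $y$, inequality~\eqref{eq:weakc} is equivalent to~\eqref{eq:constraint}. This weak form follows~\cite{Sylla}.

\begin{definition}\label{def:coupled}
A \emph{coupled solution} consists of a fleet $\omega$, in which AVs on the same lane do not overtake each other, and of an $\omega$-solution that has strong $\Lloc$ traces on both sides of each trajectory and satisfies~\eqref{eq:ode} for a.e.\ $t>0$.
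\end{definition}

This is the notion of~\cite[Definition~1]{GP}, without integrability or bounded variation. We shall use the following classical facts, where $F$ is Lipschitz and all sources are bounded.
\begin{itemize}
\item[{\bf(F1)}] \cite{Panov} An entropy solution in an open set has a strong $\Lloc$ trace on the parts of the boundary where $t$ is constant. If $F''<0$, the same holds on $\mathbf{C^1}$ graphs $x=y(t)$. In particular $\omega$-solutions are continuous in time with values in $\Lloc$, and initial data attained weakly are attained strongly.
\item[{\bf(F2)}] \cite{Kruzhkov} By doubling of variables, two entropy solutions $\rho,\sigma$ with sources $s,\tilde s$ satisfy
\[
\del_t|\rho-\sigma|+\del_x\big[\sgn(\rho-\sigma)(F(\rho)-F(\sigma))\big]\le\varsigma\,(s-\tilde s),
\]
for some function $\varsigma$ with $|\varsigma|\le1$ and $\varsigma=\sgn(\rho-\sigma)$ on $\{\rho\ne\sigma\}$.
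\item[{\bf(F3)}] \cite{Murat,Tartar} If two sequences of planar vector fields are bounded in $\Linf$ and their divergences are locally bounded as measures, then the weak limit of their determinant is the determinant of their weak limits. If $F''<0$, a bounded sequence of entropy solutions, or of vanishing viscosity approximations, with uniformly bounded sources is precompact in $\Lloc$.
\end{itemize}

\begin{theorem}\label{thm:wp}
Let $\omega$ be regular and $\tau>0$. Every $\brho^0\in\Linf(\R;K)$ is the initial datum of exactly one $\omega$-solution. Data that are ordered componentwise give ordered solutions.
\end{theorem}

By scaling we take $\tau=1$ in the rest of this section. Given $\brho,\bsigma\in K$, we write $d_j=\rho_j-\sigma_j$ and
\begin{gather*}
T=\sum_j|d_j|,\qquad J=\sum_j\sgn(d_j)\big(F_j(\rho_j)-F_j(\sigma_j)\big),\\
D=\sum_{j<M}(\sgn d_j-\sgn d_{j+1})\big(S_j(\rho_j,\rho_{j+1})-S_j(\sigma_j,\sigma_{j+1})\big).
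\end{gather*}
Clearly $|J|\le LT$. Each term of $D$ is non-negative by {\bf(S0)}. By {\bf(S3)}, it is positive when $d_j\neq0$ and $\sgn d_{j+1}\ne\sgn d_j$. Hence
\begin{equation}\label{eq:Dzero}
D=0\quad\Longrightarrow\quad\brho\le\bsigma\ \text{ or }\ \brho\ge\bsigma .
\end{equation}

\begin{lemma}\label{lem:kato}
If $\omega$ is regular, any two $\omega$-solutions satisfy $\del_tT+\del_xJ\le-D$.
\end{lemma}

\begin{proof}
Outside the trajectories, the solutions have locally bounded variation by Lemma~\ref{lem:oleinik} in the Appendix. The absolutely continuous part of the gradient of such a function vanishes a.e.\ on its zero set. Applying this to $d_j$ and to $F_j(\rho_j)-F_j(\sigma_j)$, we get $G_j(\brho)=G_j(\bsigma)$ a.e.\ on $\{d_j=0\}$. So the inequality of {\bf(F2)} holds with $\varsigma=\sgn d_j$ outside the trajectories of lane $j$.

Along such a trajectory, let $g(a)=F_j(a)-\dot ya$. The traces exist by {\bf(F1)} and satisfy $g(\rho_-)=g(\rho_+)\le0$ and $g(\sigma_-)=g(\sigma_+)\le0$. Since $g$ is concave and $g(0)=0$, it is non-increasing on the set $\{g\le0\}$. The normal flux in {\bf(F2)} is therefore $-|g(\rho_\pm)-g(\sigma_\pm)|$, which has the same value on both sides. Thus the inequality extends across the trajectory. Summing over $j$ gives the claim.
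\end{proof}

\begin{lemma}\label{lem:compact}
Let $\omega_n\to\omega$ in $\Omega$, and let $\brho^n$ be $\omega_n$-solutions for $t>t_n$, with $t_n\to-\infty$. Then a subsequence converges in $\Lloc(\R^2)$ to an entire $\omega$-solution.
\end{lemma}

\begin{proof}
A compact set that meets no lane-$j$ trajectory of $\omega$ meets none of $\omega_n$ for large $n$. The trajectories of $\omega$ form a closed null set, so {\bf(F3)} gives a convergent subsequence, and points 1 and 2 of Definition~\ref{def:sol} pass to the limit. So does point 3, because each trajectory of $\omega$ is a locally uniform limit of trajectories of $\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Add the conservation law for $\sum_jd_j$ to the inequality of Lemma~\ref{lem:kato}. We find that $\int_{|x|<A-Lt}\sum_jd_j^+\,dx$ is non-increasing in $t$ for every $A$. This gives order preservation and uniqueness.

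For existence, keep only the trajectories with $|y(0)|\le n$. Choose $\eps\le1/n$ so that the strips $|x-y(t)|\le2\eps$ of each lane are disjoint for $0\le t\le n$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Summing over the trajectories of lane $j$, set
\[
F_j^n(t,x,a)=F_j(a)-\sum_y\chi\Big(\frac{x-y(t)}\eps\Big)\big(F_j(a)-\dot y(t)a\big)^+ .
\]
Let $\brho^n$ solve the parabolic system $\del_t\rho_j+\del_xF_j^n(t,x,\rho_j)=G_j(\brho)+\eps^2\del_{xx}\rho_j$ with datum $\brho^0$. The flux $F_j^n$ vanishes at $a=0$ and $a=R_j$, where $G_j$ is non-negative and non-positive respectively. By the maximum principle, $\brho^n$ takes values in $K$. Applying {\bf(F3)} away from the trajectories, we obtain a limit that satisfies points 1 and 2 and has datum $\brho^0$.

Now multiply the $j$-th equation by $H((x-y(t))/\eps)$, where $H$ is smooth and increases from $0$ to $1$ on $[0,1]$. Where $H'\ne0$ we have $F_j^n-\dot y\rho_j^n\le0$, and the viscous term is $\mathcal O(\eps)$ in distributions. In the limit we obtain~\eqref{eq:weakc}.
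\end{proof}

\section{Asymptotic behaviour with $1/\tau$ AVs}

For $z=(s,\xi)\in\R^2$, let $\theta_z$ act on trajectories by $y\mapsto y(s+\cdot)-\xi$ and on functions by $\brho\mapsto\brho(z+\cdot)$. We fix a probability measure $\PP$ on $\Omega$ and assume:
\begin{itemize}
\item[{\bf(P)}] $\PP$ is invariant and ergodic under $(\theta_z)_{z\in\R^2}$, and almost every fleet is regular.
\end{itemize}
For instance, the AVs may start from a periodic, Poisson or any other simple stationary ergodic configuration, and share a constant speed. One may also take independent Poisson fleets with a different speed on each lane. We denote by $\omega^\tau$ the fleet with trajectories $\tau y(t/\tau)$.

The \emph{count} of a solution is the Lipschitz function $N$ defined by
\[
\del_xN=-r,\qquad\del_tN=q,\qquad N(0,0)=0 .
\]

\begin{theorem}\label{thm:main}
Under {\bf(S0)}, {\bf(S3)} and {\bf(P)}, there exist an $L$-Lipschitz function $f_\PP:[0,R]\to\R^+$, vanishing at $0$ and $R$, and a set $\Omega_0$ with $\PP(\Omega_0)=1$, such that the following holds for every $\omega\in\Omega_0$.

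Let $\brho^\tau$ be $\omega^\tau$-solutions of~\eqref{eq:pde} whose initial total densities converge weakly-$*$ to some $r^0$ as $\tau\searrow0$. Let $r$ be the entropy solution of~\eqref{eq:limit} with datum $r^0$. Then the counts converge locally uniformly, and
\[
r^\tau(t,\cdot)\overset{*}{\rightharpoonup}r(t,\cdot)\quad\text{for all }t\ge0,\qquad
q^\tau\overset{*}{\rightharpoonup}f_\PP(r)\quad\text{in }\Linf(\R^+\times\R).
\]
\end{theorem}

The $\omega^\tau$-solutions are exactly the \emph{rescalings} $\brho(\cdot/\tau)$ of the $\omega$-solutions for $\tau=1$. In the next three lemmas, ``solution'' refers to $\tau=1$.

Let $X$ be the Polish space of measurable maps $\R^2\to K$ with the $\Lloc$ topology. Solutions defined only for $t>0$ are extended by zero. The shifts act continuously on $\Omega\times X^m$. A \emph{stationary $m$-tuple} is a shift-invariant probability $\pi$ on this space, with first marginal $\PP$, under which the $m$ functions are a.s.\ entire $\omega$-solutions. Since $\PP$ is ergodic, almost all ergodic components of $\pi$ are again stationary $m$-tuples. For a bounded Borel function $\psi$ on $K^m$, we denote by $\av\psi_\pi$ the expectation of its integral over the unit square.

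For $\mathbf w\in\Omega\times X^m$ and a compact rectangle $B$, we define the empirical measure
\[
\pi_{B,\tau}[\mathbf w]=\frac1{|B|}\int_B\delta_{\theta_{z/\tau}\mathbf w}\,dz .
\]
We say that $\mathbf w$ is \emph{generic} for $\pi$ if $\pi_{B,\tau}[\mathbf w]\to\pi$ weakly as $\tau\to0$, for every $B$. By the ergodic theorem~\cite[Chapter~7]{JKO}, almost every point is generic when $\pi$ is ergodic.

\begin{lemma}\label{lem:local}
Let $\tau_n\to0$, $B\subset\{t>0\}$, and let $\mathbf w_n$ consist of a fleet $\omega_n$ and of $m$ $\omega_n$-solutions. If $\pi_{B,\tau_n}[\omega_n]\to\PP$, then a subsequence of $\pi_n:=\pi_{B,\tau_n}[\mathbf w_n]$ converges to a stationary $m$-tuple.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose a compact set $\mathcal K\subset\Omega$ of mass at least $1-\eta$ for all the first marginals. Consider the points $\theta_{z/\tau_n}\mathbf w_n$, with $z\in B$ and $n\ge1$, whose fleet lies in $\mathcal K$. A sequence of such points has a convergent subsequence: by continuity of the shifts if $n$ stays bounded, and by Lemma~\ref{lem:compact} otherwise. Hence $(\pi_n)$ is tight.

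Each point in the support of a limit is a limit of points $\theta_{z_n/\tau_n}\mathbf w_n$, so it consists of entire solutions, again by Lemma~\ref{lem:compact}. The limit is invariant because a fixed shift changes $\pi_n$ by $\mathcal O(\tau_n)$ in total variation.
\end{proof}

We now prove the comparison principle for the counts.

\begin{lemma}\label{lem:comparison}
Let $\omega$ be regular and generic for $\PP$. Let $\tau_n\to0$, and let $N^n,\tilde N^n$ be the counts of the $\tau_n$-rescalings of $\omega$-solutions $\brho^n,\bsigma^n$. If $N^n\to N$ and $\tilde N^n\to\tilde N$ locally uniformly, then for all $0\le t_0<t_1$ and $x_1\in\R$
\[
(N-\tilde N)(t_1,x_1)\le\max_{|x-x_1|\le L(t_1-t_0)}(N-\tilde N)(t_0,x).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $t_0>0$. Let $c$ be the right-hand side, $W_n=N^n-\tilde N^n-c$, and
\[
\Delta=\{t_0\le t\le t_1,\ |x-x_1|\le L(t_1-t)\}.
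\]
Let $T_n,J_n$ be the functions $T,J$ evaluated on the rescaled solutions. Then $T_n\del_tW_n+J_n\del_xW_n=E_n$, where $E_n$ is the value on these solutions of
\[
E(\brho,\bsigma)=T\sum_j\big(F_j(\rho_j)-F_j(\sigma_j)\big)-J\sum_jd_j .
\]
The function $E$ is continuous on $K^2$, and it vanishes whenever $\brho\le\bsigma$ or $\brho\ge\bsigma$.

We claim that $E_n\to0$ in $\mathbf{L^1}(\Delta)$. Let $\pi$ be any stationary pair. Testing the inequality of Lemma~\ref{lem:kato} with $\varphi\ge0$ and taking expectations, we get
\[
\av D_\pi\iint\varphi\le\av T_\pi\iint\del_t\varphi+\av J_\pi\iint\del_x\varphi=0 .
\]
Thus $\av D_\pi=0$, and $\av{|E|}_\pi=0$ by~\eqref{eq:Dzero}. By Lemma~\ref{lem:local}, every limit point of the averages of $|E_n|$ over a rectangle $B\supset\Delta$ has the form $\av{|E|}_\pi$. This proves the claim.

Multiplying $\del_tT_n+\del_xJ_n\le0$ by the non-negative Lipschitz function $W_n^+$ gives
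\[
\del_t(W_n^+T_n)+\del_x(W_n^+J_n)\le|E_n| .
\]
Since $|J_n|\le LT_n$ and $T_n\le R$, integration over the part of $\Delta$ below time $t$ yields
\[
\int_{|x-x_1|\le L(t_1-t)}W_n^+T_n\,dx\le R\int_{|x-x_1|\le L(t_1-t_0)}W_n^+(t_0,x)\,dx+\iint_\Delta|E_n| .
\]
The right-hand side tends to zero. As $|\nabla W_n|\le(1+L)T_n$, the gradient of $(W_n^+)^2$ tends to zero in $\mathbf{L^1}(\Delta)$. So $(N-\tilde N-c)^+$ is constant on $\Delta$. It vanishes on the base, hence at $(t_1,x_1)$.
\end{proof}

Next we construct the flux.

\begin{lemma}\label{lem:planes}
For every $\bar r\in[0,R]$ there is a number $f(\bar r)$ with the following property. For $\PP$-a.e.\ $\omega$, there exists an $\omega$-solution whose rescaled counts converge locally uniformly to $f(\bar r)t-\bar rx$ as $\tau\to0$.
\end{lemma}

\begin{proof}
{\bf Step 1: a nearly minimal bracket.} We call \emph{bracket} an ergodic stationary pair $(\bsigma^-,\bsigma^+)$ such that $\bsigma^-\le\bsigma^+$ a.s.\ and whose mean total densities satisfy $r^-\le\bar r\le r^+$. The constants $0$ and $(R_1,\ldots,R_M)$ form a bracket. Fix $\delta>0$ and choose a bracket $\pi$ whose width $r^+-r^-$ exceeds the infimum of all widths by less than $\delta$. By the ordering, its mean fluxes satisfy $|q^+-q^-|\le L(r^+-r^-)$. So there is an affine function $\ell$, with slope $\ell'\in[-L,L]$, such that $\ell(r^\pm)=q^\pm$.

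Consider a stationary triple $\bsigma^-\le\brho\le\bsigma^+$ in which $(\omega,\bsigma^-,\bsigma^+)$ has law $\pi$. We claim that the mean total density $r'$ and the mean flux $q'$ of $\brho$ satisfy
\begin{equation}\label{eq:chord}
|q'-\ell(r')|\le2L\delta .
\end{equation}
Since $\pi$ is ergodic, the ergodic components of the triple are triples of the same kind. Since $\ell$ is affine, it suffices to treat them. If $r'\le\bar r$, then $(\brho,\bsigma^+)$ is a bracket, and the choice of $\pi$ forces $r'-r^-<\delta$. Both $q'$ and $\ell(r')$ are then within $L\delta$ of $q^-$. If $r'>\bar r$, we argue in the same way with the bracket $(\bsigma^-,\brho)$.

{\bf Step 2: a solution inside the bracket.} For $\PP$-a.e.\ $\omega$ there are entire $\omega$-solutions $\bsigma^-\le\bsigma^+$ such that $(\omega,\bsigma^-,\bsigma^+)$ is generic for $\pi$. Their rescaled counts converge to $q^\pm t-r^\pm x$, because the gradients converge weakly-$*$. Write $\bar r=(1-\vartheta)r^-+\vartheta r^+$ with $\vartheta\in[0,1]$, and let $\brho$ be the $\omega$-solution with datum
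\[
(1-\vartheta)\bsigma^-(0,\cdot)+\vartheta\bsigma^+(0,\cdot).
\]
By Theorem~\ref{thm:wp}, $\bsigma^-\le\brho\le\bsigma^+$ for $t>0$.

Let $N$ be any limit point of the rescaled counts of $\brho$. Then $N(0,x)=-\bar rx$. Apply Lemma~\ref{lem:local} to $(\omega,\bsigma^-,\brho,\bsigma^+)$. The limit is a triple as in Step 1, so the average of $\del_tN-\ell(-\del_xN)$ over any rectangle in $\{t>0\}$ is at most $2L\delta$ in absolute value. Hence $|\del_tN+\ell'\del_xN-\ell(0)|\le2L\delta$ a.e. Integrating along lines of speed $\ell'$, we get
\begin{equation}\label{eq:almostplane}
|N(t,x)-(\ell(\bar r)t-\bar rx)|\le2L\delta t .
\end{equation}

{\bf Step 3: conclusion.} Taking $\delta=1/m$ gives deterministic numbers $\ell_m(\bar r)$ and, for a.e.\ $\omega$, solutions $\brho_m$. From any sequence $\tau_n\to0$, extract a subsequence along which the rescaled counts of all the $\brho_m$ converge. The limits agree at $t=0$, so they coincide by Lemma~\ref{lem:comparison}. By~\eqref{eq:almostplane}, $\ell_m(\bar r)$ converges to a number $f(\bar r)$, and the common limit is $f(\bar r)t-\bar rx$. Since the sequence $\tau_n$ was arbitrary, $\brho_1$ has the required property.
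\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal D$ be a countable dense subset of $[0,R]$ containing $0$ and $R$. Let $\Omega_0$ be a set of full measure of regular generic fleets, for which Lemma~\ref{lem:planes} applies to all $\bar r\in\mathcal D$. Comparing two of the planes by Lemma~\ref{lem:comparison} shows that $f$ is $L$-Lipschitz on $\mathcal D$. Comparing with the two constant solutions gives $f(0)=f(R)=0$, and $f\ge0$ because $q\ge0$. Let $f_\PP$ be the continuous extension of $f|_{\mathcal D}$, set to zero outside $[0,R]$.

Let $\omega\in\Omega_0$. The counts $N^\tau$ are equi-Lipschitz. We show, as in~\cite{Evans}, that any limit point $N$ is a viscosity solution of
\begin{equation}\label{eq:HJ}
\del_tN=f_\PP(-\del_xN),\qquad N(0,x)=-\int_0^xr^0 .
\end{equation}
Suppose that $N-\varphi$ has a local maximum at $(t_1,x_1)$, with $t_1>0$ and $\varphi\in\mathbf{C^1}$. Then $a:=-\del_x\varphi(t_1,x_1)$ belongs to $[0,R]$. Apply Lemma~\ref{lem:comparison} to $N$ and to the plane $f_\PP(\bar r)t-\bar rx$, with $\bar r\in\mathcal D$ and $t_0=t_1-\eps$. Bounding $N-N(t_1,x_1)$ by $\varphi-\varphi(t_1,x_1)$ on the base, we obtain
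\[
0\le\eps\big(f_\PP(\bar r)-\del_t\varphi(t_1,x_1)+L|\bar r-a|\big)+o(\eps).
\]
Letting $\eps\to0$ and then $\bar r\to a$ gives $\del_t\varphi(t_1,x_1)\le f_\PP(a)$. Local minima are treated symmetrically.

For Lipschitz $f_\PP$, problem~\eqref{eq:HJ} has a unique Lipschitz viscosity solution~\cite{CL}, and $-\del_xN$ is the entropy solution of~\eqref{eq:limit} with datum $r^0$~\cite{KR}. Hence the whole family $N^\tau$ converges, and its derivatives converge weakly-$*$.
\end{proof}

\begin{remark}\label{rem:identify}
Let $\omega\in\Omega_0$. If the rescaled total density and flux of some $\omega$-solution converge weakly-$*$ to constants $r'$ and $q'$, then $q'=f_\PP(r')$. Indeed, the counts converge to $q't-r'x$, so the theorem applies with $r^0\equiv r'$.
\end{remark}

We now return to the model in which the trajectories are unknowns.

\begin{theorem}\label{thm:coupled}
Let $\bb$ be an equilibrium and $u_j=v_j(b_j)$. Let $\PP$ satisfy {\bf(P)} and be carried by fleets whose lane-$j$ trajectories are straight lines of speed $u_j$. For $\PP$-a.e.\ $\omega$, let the AVs start from the positions of $\omega^\tau$ at $t=0$, with desired speed $u_j$ on lane $j$. Then every datum $0\le\brho^0\le\bb$ gives rise to exactly one coupled solution for $t\geq0$, namely the $\omega^\tau$-solution. In particular, for such data the coupled solutions converge as in Theorem~\ref{thm:main}.
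\end{theorem}

If the AVs use a single lane $i$, every speed $u\in[0,V_i]$ is allowed, since $b_i=v_i^{-1}(u)$ can be completed to an equilibrium by the intermediate value theorem. With~\eqref{eq:HR}, they may use all lanes with any common speed $u\le V_1$.

\begin{lemma}\label{lem:traces}
In a coupled solution, let all AVs of lane $j$ have the same constant desired speed $u$, and let $h=v_j^{-1}(u)$. Along each of them, for a.e.\ $t$, either
\[
\dot y=u\ \text{ and }\ \rho_\pm\in\{0,h\},\qquad\text{or}\qquad\rho_+>h,\ \ \dot y=v_j(\rho_+)\ \text{ and }\ \rho_-\in\{0,\rho_+\}.
\]
Consequently~\eqref{eq:weakc} is an equality, and $\rho_j$ satisfies~\eqref{eq:kruzhkov} on the whole half-plane for $k\ge h$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ode}, $\rho_+(v_j(\rho_+)-\dot y)\ge0$. By~\eqref{eq:constraint} and the Rankine--Hugoniot condition, $\rho_\pm(v_j(\rho_\pm)-\dot y)=0$. The two alternatives correspond to $\rho_+\le h$ and $\rho_+>h$.

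Cutting off the test functions near the trajectories shows that the entropy production is a Radon measure. Its part on a trajectory is the jump of the normal entropy flux. In the first alternative this jump is zero, since $|\cdot-k|$ is affine on $[0,h]$. In the second, $\rho_-\le\rho_+$, so the discontinuity is a classical admissible one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
The constant $\bb$ is an $\omega^\tau$-solution. By Theorem~\ref{thm:wp}, the $\omega^\tau$-solution with datum $\brho^0$ stays below $\bb$, and so it satisfies~\eqref{eq:ode}.

Conversely, take any coupled solution. Summing the inequalities of Lemma~\ref{lem:traces} with $k=b_j$, and using $G_j(\bb)=0$, we get $\del_tT+\del_xJ\le0$ for the pair $(\brho,\bb)$. As in the proof of Theorem~\ref{thm:wp}, this implies $\brho\le\bb$. Then~\eqref{eq:ode} gives $\dot y=u_j$, so the trajectories are those of $\omega^\tau$.
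\end{proof}

\section{The effective fundamental diagram}

\subsection{Roads without AVs}

Let $f_\emptyset$ be the flux associated with the empty fleet. By Remark~\ref{rem:identify},
\begin{equation}\label{eq:fempty}
f_\emptyset\Big(\sum_jb_j\Big)=\sum_jF_j(b_j)\qquad\text{for every equilibrium }\bb .
\end{equation}
This determines $f_\emptyset$. Indeed, $\bb\mapsto\bb+G(\bb)/2\Sim$ maps each set $K\cap\{\sum_jb_j=r\}$ into itself, and a Brouwer fixed point is an equilibrium.

Test {\bf(C2)} of~\cite{GP} uses~\eqref{eq:HR} with $v_j=V_j(1-\rho)$ and $V_j=60,80,100$. The limit flux is conjectured there to be $80\,r(1-r/3)$. Formula~\eqref{eq:fempty} gives $\frac{3600}{47}\,r(1-r/3)$ for $r\ge0.65$. In this range the correct coefficient is thus the harmonic mean of the $V_j$, about $76.6$.

\subsection{Uncoordinated AVs on all lanes}

Randomly placed AVs impose their speed on the whole road, however few they are.

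\begin{proposition}
Let $\bb$ be an equilibrium with $v_j(b_j)=u$ for all $j$. Let the AVs have speed $u$ and start from independent Poisson processes of positive intensities on all lanes. Then $f_\PP(r)=ur$ for $0\le r\le\sum_jb_j$.
\end{proposition}

\begin{proof}
Let $\tau=1$, and take as datum the multiple of $\bb$ with total density $r$. By Theorem~\ref{thm:main}, $N(t,ut)/t\to f_\PP(r)-ur$ as $t\to+\infty$. This limit is non-negative because $\brho\le\bb$.

Almost surely, for each $\delta>0$ there are AVs $y_1,\ldots,y_M$, one per lane, within distance $\delta$ of each other. With $y_*=\max_jy_j$, the constraints give
\[
\frac d{dt}\Big(N(t,y_*)+\sum_j\int_{y_j}^{y_*}\rho_j\,dx\Big)\le\sum_j\int_{y_j}^{y_*}G_j(\brho)\,dx\le\delta\sum_j\|G_j\|_\infty .
\]
Since $\delta$ is arbitrary, $f_\PP(r)-ur\le0$.
\end{proof}

\subsection{A two-lane road with AVs on one lane}\label{sec:two}

Let $M=2$ and $S=S_1$. The AVs travel on lane $1$ with speed $u\in\,]0,V_1[$. They start from a simple stationary ergodic point process of intensity $p\in\,]0,+\infty[$. We denote by $\mu$ the Palm law of the gap between consecutive AVs, whose mean is $1/p$. Set
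\[
h=v_1^{-1}(u),\qquad g_j(a)=F_j(a)-ua,\qquad g^*=\max g_1,
\]
and let $a^-(z)\le a^+(z)$ be the roots of $g_1(a)=z$, for $z\in[0,g^*]$.

\begin{lemma}\label{lem:profile}
Let $\Phi\in\R$ and $z_e\in\,]0,g^*[$. Let $c:[0,z_e]\to[0,R_2]$ be continuous, of class $\mathbf{C^1}$ in the interior, with $g_2(c(z))=\Phi-z$. Assume that $s^\pm(z):=\pm S(a^\pm(z),c(z))$ are positive on $[0,z_e[$ and that $\int_0^{z_e}(1/s^-+1/s^+)\,dz=+\infty$. For $\lambda>0$, define $\zeta(\lambda)$ and $m(\lambda)$ by
\[
\lambda=\int_0^{\zeta}\Big(\frac1{s^-}+\frac1{s^+}\Big)dz,\qquad
m(\lambda)=\int_0^{\zeta}\Big(\frac{a^-+c}{s^-}+\frac{a^++c}{s^+}\Big)dz .
\]
Then $f_\PP(\bar r)=u\bar r+\Phi$ at $\bar r=p\int m\,d\mu$.
\end{lemma}

\begin{proof}
We build a solution for $\tau=1$ that depends only on $x-ut$. In a gap of length $\lambda$, starting from the rear AV, let $z$ increase from $0$ to $\zeta$ according to $z'=s^-(z)$, with $\brho=(a^-(z),c(z))$. Then let $z$ return to $0$ according to $z'=-s^+(z)$, with $\brho=(a^+(z),c(z))$.

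This profile has length $\lambda$ and mass $m(\lambda)$, and it solves $g_1(\rho_1)'=-S$, $g_2(\rho_2)'=S$. The density $\rho_2$ is continuous. Inside the gap, $\rho_1$ has a single jump, which is upward and preserves $g_1$, hence admissible. At each AV, $\rho_1$ jumps from $h$ to $0$ with zero relative flux. We thus have an $\omega$-solution with $q=ur+\Phi$ pointwise. Its mean density is $\bar r$ by the ergodic theorem, and Remark~\ref{rem:identify} applies.
\end{proof}

\begin{proposition}\label{prop:two}
Assume that the two lanes are identical, with flux $F$, and that $S(a,a)=0$ for all $a$. For $\Phi\in\,]0,g^*]$, let $r^\pm(\Phi)$ be the density $\bar r$ of Lemma~\ref{lem:profile} for $z_e=\Phi/2$ and $c(z)=a^\pm(\Phi-z)$. Then
\[
f_\PP(r)-ur=\begin{cases}\Phi&\text{if }r=r^\pm(\Phi),\\ g^*&\text{if $r$ lies between $r^-(g^*)$ and $r^+(g^*)$},\end{cases}
\]
and these cases cover all $r\in\,]0,2h[$.
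\end{proposition}

\begin{proof}
By {\bf(S3)}, $S(a,b)$ has the sign of $a-b$, so $s^\pm>0$ on $[0,\Phi/2[$. One of the two is $\mathcal O(\Phi/2-z)$, so Lemma~\ref{lem:profile} applies.

For $\Phi=g^*$, the two choices of $c$ have the same value at $z=0$. We may therefore choose either profile in each gap. Choosing by independent tosses of a biased coin gives all mean densities between $r^-(g^*)$ and $r^+(g^*)$, with the same relative flux $g^*$.

Finally, $m(\lambda)\le2h\lambda$ and $m(\lambda)$ is continuous in $\Phi$, so the functions $r^\pm$ are continuous. As $\Phi\to0$, the part of a gap where the two lanes lie on different branches $a^\pm$ has length $\mathcal O(\Phi)$. Hence $r^-\to0$ and $r^+\to2h$.
\end{proof}

\begin{remark}
The largest flux past the AVs is $g^*$, whatever their spacing. This is the capacity of the scalar model~\cite{DMG} with $\alpha=1/2$. The rest of the diagram depends on $p$. Take equal gaps and $S(a,b)=a-b$. Then $r^\pm(\Phi)$ tends to $2a^\pm(\Phi/2)$ as $p\to0$ and to $2a^\pm(\Phi)$ as $p\to+\infty$. On $[0,2h]$, the diagram thus moves from $\min\{2F(r/2),\,ur+g^*\}$ to $F(r/2)+ur/2$.
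\end{remark}

\subsection{AVs can increase the capacity}

In the scalar model, a bottleneck never produces a flux above the capacity of the road. On a multi-lane road a fleet can, and $1/\tau$ is exactly the order of magnitude required.

\begin{theorem}\label{thm:capacity}
\begin{enumerate}
\item Consider solutions of~\eqref{eq:pde} for arbitrary fleets depending on $\tau$, for instance coupled solutions with any controls and data. If each compact set meets $o(1/\tau)$ trajectories, then every weak-$*$ limit point of $q^\tau$ is a.e.\ at most $\max f_\emptyset$.
\item Let $M=2$, $v_1=1-\rho$ and $v_2=V(1-\rho)$ with $2<V\le3$, and let $S$ be given by~\eqref{eq:HR}. There is $\eta_0>0$ such that, if $u=\frac V{1+V}-\eta$ with $0<\eta<\eta_0$, then
\[
\max f_\PP>\max f_\emptyset
\]
for every fleet as in Section~\ref{sec:two}, whatever $p$ and $\mu$. A mean flux above $\max f_\emptyset$ is carried by a travelling wave solution of the coupled model.
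\end{enumerate}
\end{theorem}

\begin{proof}
1. For each $A$, the points of a rectangle $B\subset\{t>0\}$ within distance $A\tau$ of a trajectory have area $o(1)$. After rescaling to $\tau=1$, the empirical measures of the fleets therefore converge to the Dirac mass at the empty fleet. By Lemma~\ref{lem:local}, each limit point of the averages of $q^\tau$ over $B$ is the mean flux of a stationary solution without AVs. By Remark~\ref{rem:identify}, applied to generic points, its ergodic components have mean flux at most $\max f_\emptyset$.

2. Set $e=1/(1+V)$ and $w^*=1-e=Ve$. There are two kinds of equilibria. The states $(1-w,1-w/V)$, $w\in[0,1]$, have flux $w(2-w/w^*)\le w^*$, with equality at $w=w^*$. The states $(0,b)$ with $v_2(b)\ge1$ have flux at most $V/4\le w^*$. So $\max f_\emptyset=w^*$, attained at the state $(e,1-e)$, of total density $1$.

Let $u=w^*-\eta$ with $\eta$ small, so that $h=e+\eta$ and $g_1(a)=a(h-a)$. We apply Lemma~\ref{lem:profile} with $\Phi=\eta$, $z_e=e\eta$, and $c(z)$ the root of $g_2(c)=\eta-z$ close to $1-e$. Write
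\[
a^+=e+\alpha,\qquad a^-=\eta-\alpha,\qquad c=1-e-\beta,
\]
where $\alpha$ decreases from $\eta$ to $0$ as $z$ goes from $0$ to $z_e$. The equation for $c$ reads
\[
\beta\,(V^2e-\eta-V\beta)=z_e-z=\alpha\,(e-\eta+\alpha),
\]
so $\beta=\alpha(V^{-2}+\mathcal O(\eta))$. From~\eqref{eq:HR},
\[
s^+=(\alpha+V\beta)(e+\alpha),\qquad s^-=(e-\eta+\alpha-V\beta)(Ve-\beta).
\]
Both are positive for $z<z_e$, and $s^+=\mathcal O(z_e-z)$, so the lemma applies. Moreover, uniformly in $z<z_e$,
\[
\frac{a^-+c-1}{s^-}+\frac{a^++c-1}{s^+}
=-\frac1{Ve}+\frac{1-V^{-2}}{(1+V^{-1})e}+\mathcal O(\eta)=\frac{V-2}{Ve}+\mathcal O(\eta).
\]
For $\eta$ below some $\eta_0(V)$ this is positive. Hence $m(\lambda)>\lambda$ for every $\lambda>0$, so $\bar r>1$ and
\[
f_\PP(\bar r)=u\bar r+\eta>u+\eta=w^* .
\]
The profile lies below the equilibrium $(h,1-u/V)$, so it is a coupled solution by Theorem~\ref{thm:coupled}.
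\end{proof}

\section{Asymptotic behaviour for dense fleets}

We now fix $\tau=1$ and allow arbitrary data, so that AVs may enter and leave traffic jams. Let $\mathcal J$ be the set of lanes carrying AVs. For $j\in\mathcal J$, let $u_j\in[0,V_j[$ be their desired speed, and assume that $u_j\ne u_{j+1}$ when both lanes belong to $\mathcal J$. For $j\notin\mathcal J$ we put $u_j=V_j$. With $h_j=v_j^{-1}(u_j)$, define
\[
\nu_j^a=\begin{cases}(1-a/h_j)\,\delta_0+(a/h_j)\,\delta_{h_j},&a<h_j,\\ \delta_a,&a\ge h_j,\end{cases}
\qquad
\bar S_j(a,b)=\iint S_j\,d\nu_j^a\,d\nu_{j+1}^b .
\]
The functions $\bar S_j$ satisfy {\bf(S0)}. The limit system is
\begin{equation}\label{eq:meanfield}
\del_t\bar\rho_j+\del_x\big(\bar\rho_j\min\{u_j,v_j(\bar\rho_j)\}\big)=\bar S_{j-1}(\bar\rho_{j-1},\bar\rho_j)-\bar S_j(\bar\rho_j,\bar\rho_{j+1}).
\end{equation}
A dense fleet thus acts as a speed limit on its lane. It also modifies the lane changes, because the lane splits into platoons and empty stretches.

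\begin{theorem}\label{thm:dense}
Let $\brho^n$ be coupled solutions with the same datum $\brho^0\in\Linf(\R;K)$. Assume that, on each lane of $\mathcal J$, the initial gaps between consecutive AVs are at most $\delta_n\to0$ and cover $[-n,n]$. Then $\brho^n$ converges weakly-$*$ in $\Linf(\R^+\times\R)$ to the unique entropy solution of~\eqref{eq:meanfield} with datum $\brho^0$.
\end{theorem}

The statement applies to any sequence of coupled solutions. Their existence for general data is not addressed here; see~\cite[Theorem~1]{GP} for one AV.

\begin{proof}
In Steps 1 and 2 we fix $j\in\mathcal J$ and drop the index. We write $g(a)=F(a)-ua$ and $C=\max_j\|G_j\|_\infty$.

{\bf Step 1: the gaps stay small.} By Lemma~\ref{lem:traces}, $A=\max\{\rho^n,h\}$ satisfies $\del_tA+\del_xF(A)\le C$. At each AV we have $\dot y=v(A_+)$ and $A_-\le A_+$. So the relative flux $A(v(A)-\dot y)$ is zero at the rear end of a gap and non-negative at its front end. Integrating over a gap of length $\lambda(t)$, we find
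\[
h\lambda(t)\le R\delta_n+C\int_0^t\lambda(t')\,dt' .
\]
By Gronwall's lemma, $\lambda(t)\le(R/h)\,\delta_n\exp(Ct/h)$.

{\bf Step 2: the mean speed is at most $u$.} No mass crosses an AV along its lane. Let $\varphi\ge0$ be a test function, and test the equation on each gap with $\varphi\cdot(x-y(t))$, where $y$ is the rear AV. Summing over the gaps and using Step 1, we get
\[
\sum_{\rm gaps}\iint\varphi\,\big(F(\rho^n)-\dot y\rho^n\big)\,dx\,dt=\mathcal O(\delta_n).
\]
Since $\dot y\le u$, every weak-$*$ limit of $g(\rho^n)$ is non-positive.

{\bf Step 3: the Young measure.} Along a subsequence, $\brho^n$ generates a Young measure on $K$, with mean $\bar\brho$. We denote its averages by $\av\cdot$. Fix a lane and work in the frame moving with speed $u$. By Lemma~\ref{lem:traces}, the fields
\[
(\rho,\,g(\rho)),\qquad\big((\rho-k)^+,\,(g(\rho)-g(k))\one_{\rho>k}\big)\ \text{ for }k\ge h,\qquad\big((h-\rho)^+,\,-g(\rho)^+\big)
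\]
are bounded and their divergences are bounded above, so {\bf(F3)} applies to any two of them. The last two, with $k=h$, give
\[
\av{(h-\rho)^+}\,\av{(-g)^+}=\av{(\rho-h)^+}\,\av{g^+}.
\]
Let $\gamma=|g'(h)|$. By strict concavity, $g<\gamma(h-\rho)$ for $\rho<h$, and $-g>\gamma(\rho-h)$ for $\rho>h$. Hence $\av{(h-\rho)^+}$ and $\av{(\rho-h)^+}$ cannot both be positive. The marginal of lane $j$ is therefore supported in $[0,h]$ or in $[h,R_j]$.

In the first case $g\ge0$ on the support, while $\av g\le0$ by Step 2, so the support lies in $\{0,h\}$. In the second case we use the first two fields. The resulting identity holds a.e.\ for all $k\ge h$ at once, by continuity, and for $k=\bar\rho$ it reads
\[
\big(\av g-g(\bar\rho)\big)\av{(\rho-\bar\rho)^+}=0 .
\]
By strict concavity the marginal is a Dirac mass. Lanes outside $\mathcal J$ have $h=0$ and fall under this second case. In all cases the marginal is $\nu_j^{\bar\rho_j}$.

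Adjacent lanes are independent under the Young measure. This is clear if one marginal is a Dirac mass. Otherwise both lanes are in $\mathcal J$. Put $w_j=(h_j-\rho_j)^+$ and apply {\bf(F3)}, in the fixed frame, to the fields $(w_j,\,u_jw_j-g_j^+)$ of the two lanes. Since $g_j^+$ and $g_{j+1}^+$ vanish on the support,
\[
(u_{j+1}-u_j)\big(\av{w_jw_{j+1}}-\av{w_j}\av{w_{j+1}}\big)=0 .
\]
Uncorrelated two-valued variables are independent. It follows that $\bar\brho$ is a weak solution of~\eqref{eq:meanfield} with datum $\brho^0$.

{\bf Step 4: entropy inequalities.} In the moving frame, the equation of a lane reads $\del_t\bar\rho+\del_x\min\{g(\bar\rho),0\}=s$, where $s$ is the right-hand side of~\eqref{eq:meanfield}. Let $k>h$ be such that $\{\bar\rho=k\}$ is a null set. By Step 3, the inequality for $(\rho^n-k)^+$ passes to the limit and gives the entropy inequality for $(\bar\rho-k)^+$. Letting $k\searrow h$ and subtracting the equation, we obtain $\del_t(h-\bar\rho)^+\le2C$. If $h=R_j$, this follows from the equation alone.

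Now let $k<h$ and $0<2C\vartheta<h-k$. By the last inequality, for a.e.\ $(t,x)$ with $\bar\rho(t,x)<k$ we have $\bar\rho(\cdot,x)<h$ on $[t-\vartheta,t]$. The Lipschitz function
\[
x\mapsto\int_{t-\vartheta}^t\min\{g(\bar\rho),0\}\,dt'
\]
thus vanishes a.e.\ on $\{\bar\rho(t,\cdot)<k\}$, and so does its derivative. On this set $\bar\rho(t)-\bar\rho(t-\vartheta)=\int_{t-\vartheta}^ts\,dt'$. By convexity,
\[
(k-\bar\rho(t))^+-(k-\bar\rho(t-\vartheta))^+\le-\one_{\bar\rho(t)<k}\int_{t-\vartheta}^ts\,dt' .
\]
Dividing by $\vartheta$ and letting $\vartheta\to0$ gives $\del_t(k-\bar\rho)^+\le-s\one_{\bar\rho<k}$. This is the entropy inequality at level $k$, because the flux vanishes on $[0,h]$.

The inequalities hold for a dense set of $k$, hence for all $k$. By {\bf(F1)} the datum is attained strongly. By {\bf(F2)} and Gronwall's lemma the entropy solution is unique, so the whole sequence converges.
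\end{proof}

\appendix
\section{A one-sided Lipschitz estimate for the multi-lane system}

\begin{lemma}\label{lem:oleinik}
Let $\tau=1$ and $F_j''\le-\kappa<0$ for all $j$. Let $\brho$ be an $\omega$-solution, and suppose that the triangle $\Delta=\{t_0\le t\le t_1,\ |x-x_1|\le L(t_1-t)\}$ lies in its domain and meets no trajectory. Then, in the interior of $\Delta$,
\[
\del_x\rho_j\ge-\frac1\kappa\Big(\frac1{t-t_0}+4\Sim\Big),\qquad j=1,\ldots,M .
\]
In particular, $\brho$ has locally bounded variation outside the trajectories.
\end{lemma}

\begin{proof}
We solve~\eqref{eq:pde} without AVs, from the datum $\brho(t_0,\cdot)$, by operator splitting with step $\Delta t\le1/2\Sim$. Suppose that $\del_x\rho_j\ge-m$ for all $j$ at the beginning of a step. By Oleinik's estimate~\cite{Hoff}, the homogeneous evolution replaces $m$ by $(1/m+\kappa\Delta t)^{-1}$. The source step is the map $\brho\mapsto\brho+\Delta t\,G(\brho)$. By {\bf(S0)}, it preserves $K$ and the order, and it is $(1+4\Sim\Delta t)$-Lipschitz in the maximum norm. It therefore multiplies $m$ by at most $1+4\Sim\Delta t$. Starting from $m=+\infty$, after $n$ steps we have
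\[
\frac1m\ge\frac\kappa{4\Sim}\big(1-(1+4\Sim\Delta t)^{-n}\big)\ge\frac{\kappa\,n\Delta t}{1+4\Sim\,n\Delta t}.
\]
This bounds the variation in $x$ locally, and the equation then bounds it in $t$. By Helly's theorem, a subsequence converges as $\Delta t\to0$ to an entropy solution that has the same datum and satisfies the estimate. By {\bf(F1)}, {\bf(F2)} and Gronwall's lemma, it coincides with $\brho$ in $\Delta$.
\end{proof}

\end{document}
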